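\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Sk}{\mathrm{Sk}}
\newcommand{\Skc}{\overline{\mathrm{Sk}}^{\,c}}
\newcommand{\SkAlg}{\mathrm{SkAlg}}
\newcommand{\Tr}{\mathit{Tr}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\G}{\hat{\mathcal{G}}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bX}{\mathbb{X}}

\begin{document}

\title{A Short Construction of the 3d Quantum Trace Map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen and Kricker constructed a quantum trace map for ideally triangulated
3-manifolds with boundary, and compared it with the maps of Garoufalidis \& Yu
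and of Panitch \& Park. We give a short proof of their theorem. After three of
its marking edges are reversed, a face suspension or a face cone is a thickened
triangle, so the 2d quantum trace of one triangle evaluates it. No presentation
of the skein module of a 3-ball is needed. Both comparison theorems follow
quickly, and the comparison map between the two quantum gluing modules turns out
to be an isomorphism, as Chen and Kricker conjectured.
\end{abstract}
\maketitle

\section{Introduction}

Let $Y$ be an oriented 3-manifold with an ideal triangulation $\cT$. Functions on
the $\mathrm{SL}_2$-character variety of $Y$ have been quantized in two ways.
\begin{enumerate}
\item Traces of loops lead to the Kauffman bracket skein module $\Sk(Y)$, which
does not depend on $\cT$.
\item Shape parameters lead to the quantum gluing module $\G_\cT$, the quotient
of a quantum torus by quantized gluing equations.
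\end{enumerate}
A 3d quantum trace map $\Sk(Y)\to\G_\cT$ expresses the first in terms of the
second. Such a map was predicted in \cite{AGLR} and constructed independently by
Garoufalidis and Yu \cite{GY} and by Panitch and Park \cite{PP1}. Chen and
Kricker \cite{CK} gave a third construction, which allows $Y$ to have a
triangulated boundary, and used it to compare the first two.

Each of these proofs determines the skein module of some building piece by
generators and relations. In \cite{GY} this is a quotient of the skein algebra of
the four-holed sphere. In \cite{PP1} it is the skein module of a marked 3-ball,
and that presentation also underlies \cite{CK} and the accounts in
\cite{PP2,PR}. We show that this step can be omitted.

\subsection{The construction}
The proof has three steps.
\begin{enumerate}
\item Cut $Y$ into one \emph{block} for each face of $\cT$. Whether the face is
internal or on the boundary, its block is a thickened triangle in which the lower
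half of each marking edge has been reversed. The 2d quantum trace of the triangle
therefore gives a weight to every stated tangle in a block
(Definition~\ref{def:weight}).
\item Multiply the weights and sum over states. Moving a strand across an edge of
$\cT$ changes the sum by an edge relation. Moving it across the segment from a
barycenter to an ideal vertex changes the sum by vertex and lagrangian relations
(Proposition~\ref{prop:main}).
\item Because the 2d quantum trace is multiplicative, the sum for $Y$ is obtained
by gluing the sums for its tetrahedra (Lemma~\ref{lem:glue}).
\end{enumerate}
This proves the main theorem of \cite{CK}. The corner-reduced skein module
$\Skc$, the arcs $S_a$ and the other notation are defined in
Section~\ref{sec:skein}.

\begin{thm}[{\cite[Theorem 1.1]{CK}}]\label{thm:main}
Let $(Y,\cT)$ be an ideally triangulated 3-manifold, possibly with boundary,
carrying the canonical boundary marking.
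\begin{enumerate}
\item[(i)] For an ideal tetrahedron $T$ there is a unique $R$-linear map
$\Tr_T\colon\Skc(T)\to\G(T)$ such that
\[
\Tr_T(\emptyset)=1,\qquad
\Tr_T\bigl(\ell\cdot S_a(\mu,\mu)\bigr)=\Tr_T(\ell)\,\hat a^{\mu}
\]
for every stated tangle $\ell$, edge $a$ and sign $\mu$.
\item[(ii)] Isotope a stated tangle $\ell\subset Y$ so that it misses the edges
and crosses the internal faces transversally along their markings. For an
assignment $\epsilon$ of states to the crossing points, let $\ell_T^\epsilon$ be
the resulting stated tangle in $T$. Then
\begin{equation}\label{eq:CK}
\Tr_\cT(\ell)=\sum_\epsilon\ \bigotimes_{T\in\cT}\Tr_T(\ell_T^\epsilon)
\end{equation}
gives a well-defined $R$-module homomorphism $\Tr_\cT\colon\Skc(Y)\to\G_\cT$.
\end{enumerate}
\end{thm}

The rules in (i) and (ii) are the ones that define $\Tr_T^c$ and $\Tr_\cT$ in
\cite[\S3]{CK}.

\subsection{Agreement with the map of Garoufalidis \& Yu}
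When $\partial Y=\emptyset$ we have $\Skc(Y)=\Sk(Y)$. We take the map
$\Tr_\cT^{\rm GY}$ of \cite{GY} in the form used in \cite[\S4]{CK}, where the
parameters of opposite edges are not identified.

\begin{thm}[{\cite[Theorem 1.2]{CK}}]\label{thm:GY}
If $\partial Y=\emptyset$, then $\Tr_\cT=\Tr_\cT^{\rm GY}$.
\end{thm}

\subsection{Agreement with the map of Panitch \& Park}
The map $\Tr_\cT^{\rm PP}$ of \cite{PP1}, normalized as in \cite{PP2} and
\cite[\S5]{CK}, takes values in a module $\G_\cT^{\rm PP}$ that is defined
differently from $\G_\cT$.

\begin{thm}\label{thm:PP}
If $\partial Y=\emptyset$, then matching the quantized shape parameters gives an
isomorphism $\Phi\colon\G_\cT\to\G_\cT^{\rm PP}$, and
$\Phi\circ\Tr_\cT=\Tr_\cT^{\rm PP}$.
\end{thm}

With ``surjection'' in place of ``isomorphism'' this is
\cite[Theorem 1.3]{CK}. Injectivity is the conjecture in \cite[\S5.5]{CK}.

\subsection{Relation to earlier work}
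The closest earlier work is \cite{PP1}. From it we take the decomposition into
face suspensions, the torus in which the state sum lives, and the idea that edges
and vertex cones account for the gluing relations. Lemma~\ref{lem:span} is the
easy half of its presentation theorem. Corner-reduction comes from \cite{GY,CK}
and face cones from \cite{CK}. Step~1 of Proposition~\ref{prop:main} is L\^e's
splitting argument \cite{Le}. That a marking edge may be reversed was observed in
\cite{CL2,PP1}.

What is new is the use of this reversal to \emph{define} the weights. They are
then well defined automatically, boundary faces need no separate treatment, and
gluing along a face becomes multiplication in the triangle algebra. The only
result quoted in the proof of Theorem~\ref{thm:main} is the 2-dimensional
Theorem~\ref{thm:triangle}, which \cite{PP1} and \cite{CK} also use. The reduced
tensor products of \cite{CK} do not appear, and we do not reprove its auxiliary
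statements, such as the injectivity of $\Tr_T$.

\section{Skein modules and quantum gluing modules}\label{sec:skein}

This section fixes notation, following the conventions of \cite{PP1,CK}. The
ground ring $R$ is commutative and contains units $A^{1/2}$ and
$\kappa=(-A^2)^{1/2}$.

\subsection{Stated skein modules}
A \emph{marking} of an oriented 3-manifold $Y$ is an oriented graph in
$\partial Y$ whose vertices are sinks or sources. A \emph{stated tangle} is an
unoriented ribbon tangle whose ends are segments of the open marking edges, each
end carrying a state $\pm1$. A piece of ribbon is \emph{flat} near a marking edge
if it lies in a half-disc with diameter on that edge. The module $\Sk(Y)$ is
spanned by isotopy classes of stated tangles, subject to the following relations.
\begin{enumerate}
\item[(S1)] A crossing equals $A$ times its $A$-smoothing plus $A^{-1}$ times its
other smoothing.
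\item[(S2)] A trivial loop is a factor $-A^2-A^{-2}$.
\item[(S3)] A small flat arc with both ends on one marking edge, with state $\mu$
at the later end and $\nu$ at the earlier end, is a factor
$\delta_{\mu,-\nu}\kappa^{\mu}$.
\item[(S4)] A flat U-turn next to a marking edge may be \emph{cut}: it equals the
sum over $\mu=\pm1$ of $\kappa^\mu$ times the tangle in which its two strands end
on the edge, the later with state $\mu$ and the earlier with state $-\mu$.
\item[(S5)] A positive half twist is a factor $\kappa A^{1/2}$.
\end{enumerate}
The \emph{degree} of a tangle lists the sum of its states on each marking edge,
and the relations are homogeneous. Inspection of (S3) and (S4) shows:
\begin{equation}\label{eq:reverse}
\text{reversing a marking edge and negating its states preserves the relations.}
\end{equation}

Blow up a trivalent sink $p$ to a triangle, so that near $p$ the manifold is the
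top of a prism with three vertical marking edges. We say that the edge $b$
\emph{follows} the edge $a$ if it comes next clockwise, seen from above. The
\emph{corner arc} $C_{ab}(\mu,\nu)$ is then the horizontal arc with vertical
ribbon that has state $\mu$ on $a$ and state $\nu$ on $b$. At a bivalent source
the two marking edges form a line, and $S(\mu,\nu)$ is the small flat arc joining
them, with the indicated states. We write $C\ell$ and $\ell S$ for the union of
$\ell$ with such an arc, placed closer to the vertex than $\ell$.

\subsection{The triangle}
Let $\langle\ ,\ \rangle_p$ be the skew form on the lattice $\mathbb Z^3$ spanned
by the edges at $p$ for which $\langle a,b\rangle_p=1$ when $b$ follows $a$. Let
$\bX_p$ be the quantum torus with basis $\{x_p^u\}_{u\in\mathbb Z^3}$ and product
\[
x_p^u\,x_p^v=A^{\langle u,v\rangle_p/2}\,x_p^{u+v}.
\]
For a triangle $\Delta$, let $\SkAlg(\Delta)$ be the skein module of
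$\Delta\times[-1,1]$ with one upward marking edge on each side. It is an algebra,
$LL'$ being $L$ stacked above $L'$. Write $\bX$, with basis $x^u$, for the torus
of its top.

\begin{thm}[\cite{BW,Le}, {\cite[\S7]{CL}}]\label{thm:triangle}
The stated skein algebras of the triangle and of the bigon are generated by the
stated corner arcs and by the arcs $S(\mu,\nu)$, respectively. There is an
algebra homomorphism $\tau\colon\SkAlg(\Delta)\to\bX$ with
\[
\tau\bigl(C_{ab}(\mu,\nu)\bigr)=
\begin{cases}x^{\mu a+\nu b}&\text{if }\mu\ge\nu,\\ 0&\text{if }\mu<\nu.\end{cases}
\]
Its kernel is the ideal generated by the \emph{bad arcs} $C_{ab}(-,+)$.
\end{thm}

In particular $\tau$ sends a tangle of degree $u$ to a scalar multiple of $x^u$.

\subsection{Corner-reduction}
Let $(Y,\cT)$ be obtained by gluing finitely many oriented ideal tetrahedra along
some pairs of faces. The unglued faces form $\partial Y$. The \emph{marking of a
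face} consists of three legs, running from the midpoints of its sides to its
center. The markings of the boundary faces make up the \emph{canonical marking}
of $Y$. We write $S_a$ for the arc $S$ at the midpoint of a boundary edge $a$.

Let $d(\ell)$ be the degree of a tangle $\ell\subset Y$, and let
$\langle\ ,\ \rangle$ be the sum of the forms $\langle\ ,\ \rangle_p$ over the
sinks in $\partial Y$. Put
\[
C\cdot\ell=A^{-\langle d(C),d(\ell)\rangle/2}\,C\ell,\qquad
\ell\cdot S=A^{-\langle d(\ell),d(S)\rangle/2}\,\ell S .
\]
Put $\chi(\mu,\nu)=\kappa^{-(\mu+\nu)/2}$ for $\mu\ge\nu$, and $\chi(-,+)=0$.

\begin{defn}
The \emph{corner-reduced skein module} $\Skc(Y)$ is the quotient of $\Sk(Y)$ by
the relations
\begin{equation}\label{eq:corner}
C(\mu,\nu)\cdot\ell=\chi(\mu,\nu)\,\ell,\qquad \ell\cdot S(\mu,-\mu)=0,
\end{equation}
taken at all sinks and all sources.
\end{defn}

\begin{rem}\label{rem:plus}
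In \cite{CK} one kills the bad arcs $C(-,+)$ and $S(\mu,-\mu)$, and imposes
\eqref{eq:corner} for $C(+,+)$. The quotient is the same. Indeed, by
Theorem~\ref{thm:triangle}, modulo bad arcs we have
$C_{ab}(-,-)=C_{ab}(+,+)^{-1}$, and $C_{ab}(+,-)$ is the Weyl-ordered product of
$C_{ca}(+,+)$ and $C_{bc}(+,+)^{-1}$. (The left, right and two-sided ideals
generated by bad arcs coincide \cite{LY}.)
\end{rem}

\subsection{The quantum gluing module}
At one vertex of a tetrahedron $T$, label the edges $z,z',z''$ clockwise as seen
from outside, and label the opposite edges $y,y',y''$. The order unprimed,
primed, double-primed is then clockwise around every vertex seen from outside,
and also around every face seen from inside. Let $\bT\langle T\rangle$ be the
quantum torus with one generator $\hat a$ for each edge $a$. Opposite edges
commute, and $\hat a\hat b=A\hat b\hat a$ if $b$ is one step after $a$ in the
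cyclic order just described. Square brackets denote Weyl-ordered monomials, so
that $\hat a\hat b=A^{1/2}[\hat a\hat b]$ in this case.

Let $J_T$ be the right ideal generated by the \emph{vertex relations}
$[\hat a\hat b\hat c]-\kappa$, where $a,b,c$ meet at a vertex, and by the
\emph{lagrangian relation} $\hat z^2+\hat z''^{-2}-1$. For an edge $e$ of $\cT$,
let $\hat e$ be the Weyl-ordered product of the generators of all tetrahedron
edges that are identified to $e$. With $\bT=\bigotimes_T\bT\langle T\rangle$,
define
\[
\G(T)=\bT\langle T\rangle/J_T,\qquad \G_\cT=\bT/J,\qquad
J=\sum_T J_T\,\bT+\sum_{e\text{ internal}}\bT\,(\hat e-\kappa^2).
\]

\begin{lem}\label{lem:H}
Let $a,b,c$ be the edges at a vertex of $T$, in clockwise order. For $\mu\ge\nu$
put
\[
H_{\mu\nu}=\sum_{\mu\ge\lambda\ge\nu}\kappa^{-\lambda}\,
[\hat a^\mu\hat b^\lambda\hat c^\nu],
\]
where $\lambda=\pm1$. Then $H_{\mu\nu}-1\in J_T$. Moreover, the vertex relations
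and any one of the elements $H_{+-}-1$ generate $J_T$.
\end{lem}

\begin{proof}
The element $h=H_{++}=\kappa^{-1}[\hat a\hat b\hat c]$ is central, and
\[
H_{--}=h^{-1},\qquad H_{+-}=h\,\hat c^{-2}+h^{-1}\hat a^{2}.
\]
Work modulo the two-sided ideal generated by the four elements $h-1$. Then
$H_{+-}-1\equiv\hat a^2+\hat c^{-2}-1$. Opposite edges have equal squares, as one
sees by dividing the product of the $h$'s at the two ends of an edge by the
product of the other two. So this expression depends only on the number of primes
on $a$. Finally, $\hat c^{-2}\hat a^{-2}=A^2[\hat a^{-2}\hat c^{-2}]\equiv-\hat b^2$,
whence
\[
(\hat a^2+\hat c^{-2}-1)\,\hat a^{-2}\equiv-(\hat b^2+\hat a^{-2}-1).
\]
Thus all choices of $(a,b,c)$ give the same right ideal as $(z,z',z'')$.
\end{proof}

\section{The quantum trace map}\label{sec:trace}

\subsection{A single block}
In each tetrahedron, cone the vertices, edges and faces to the barycenter. The
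cone on an edge is a \emph{wall}. We mark it with the segment running from the
midpoint of the edge to the barycenter. Cutting $Y$ along all walls leaves one
\emph{block} for each face $f$ of $\cT$. It is the union of two face cones (the
face suspension) if $f$ is internal, and a single face cone if
$f\subset\partial Y$.

In both cases the block $B$ is a ball whose marking has three bivalent sources,
at the midpoints of the sides of $f$, and two trivalent sinks $p,q$. Blowing up
the sinks identifies $B$ with $\Delta\times[-1,1]$, with $p$ on top and the
sources at height $0$. Each side now carries a vertical marking line whose upper
half points up and whose lower half points down. Note that $\bX_p=\bX$ and
$\langle\ ,\ \rangle_q=-\langle\ ,\ \rangle_p$.

For a stated tangle $L\subset B$, let $L^\flat$ be the same tangle with the
states on the lower halves negated. By \eqref{eq:reverse}, $L\mapsto L^\flat$ is
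a linear map $\Sk(B)\to\SkAlg(\Delta)$. Let $u,v\in\mathbb Z^3$ be the degrees of
$L$ on the upper and lower halves, and write $|u|$ for the sum of the coordinates
of $u$. Then $L^\flat$ has degree $u-v$, and $|u|+|v|$ is even because $L$ has an
even number of ends.

\begin{defn}\label{def:weight}
The \emph{weight} of $L$ is the scalar $w(L)$ determined by
\begin{equation}\label{eq:weight}
\tau(L^\flat)=\kappa^{(|u|+|v|)/2}\;w(L)\;x^{u}x^{-v}.
\end{equation}
We put $Z_B(L)=w(L)\,x_p^u\otimes x_q^v$. This defines a linear map
$Z_B\colon\Sk(B)\to\bX_p\otimes\bX_q$ with $Z_B(\emptyset)=1$.
\end{defn}

For a side $a$ put $\xi_a=x_p^a\otimes x_q^a$. The three elements $\xi_a$
commute, since the two forms are opposite.

\begin{lem}\label{lem:block}
The weight does not depend on which sink is put on top. Moreover:
\begin{enumerate}
\item[(i)] at either sink $r\in\{p,q\}$,
$\ Z_B\bigl(C_{ab}(\mu,\nu)L\bigr)=\chi(\mu,\nu)\,x_r^{\mu a+\nu b}\,Z_B(L)$;
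\item[(ii)] at the source on the side $a$,
$\ Z_B\bigl(L\,S(\mu,\nu)\bigr)=\delta_{\mu\nu}\,Z_B(L)\,\xi_a^{\mu}$.
\end{enumerate}
\end{lem}

\begin{proof}
Turning the prism upside down and negating all states is an anti-automorphism
$\rho$ of $\SkAlg(\Delta)$. If $u\mapsto u^*$ is the induced reflection of the
sides, then $x^u\mapsto x^{-u^*}$ is an anti-automorphism of $\bX$. The map
$\tau$ intertwines the two, because it does so on corner arcs. Exchanging the
sinks replaces $L^\flat$ by $\rho(L^\flat)$ and $(u,v)$ by $(v^*,u^*)$. Since
$x^ux^{-v}$ is sent to $x^{v^*}x^{-u^*}$, the weight is unchanged.

Define a linear map $m\colon\bX_p\otimes\bX_q\to\bX$ by
$m(x_p^u\otimes x_q^v)=x^ux^{-v}$. As $x_q^v\mapsto x^{-v}$ reverses products, we
have
\[
m(x_p^{n}\,\theta)=x^{n}\,m(\theta),\qquad m(\theta\,\xi_a^{\pm1})=m(\theta)
\]
for all $\theta$. In each of (i) and (ii), the two sides are multiples of one
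basis monomial, so it suffices to compare their images under $m$. By definition
$m(Z_B(L))=\kappa^{-(|u|+|v|)/2}\tau(L^\flat)$.

For (i) we may take $r=p$. Then $(CL)^\flat=C\,L^\flat$, the map $\tau$ is
multiplicative, and $|u|$ increases by $\mu+\nu$. This gives (i). For (ii), let
$\mu$ be the upper state. Then $(LS)^\flat$ is $L^\flat$ together with a small
flat arc with states $\mu,-\nu$, which by (S3) is a factor
$\delta_{\mu\nu}\kappa^\mu$. When $\mu=\nu$ this factor cancels the change in
$\kappa^{-(|u|+|v|)/2}$.
\end{proof}

Cutting the block $B$ of an internal face $f$ along $f$ gives two face cones $B'$
and $B''$. With the marking of $f$, each of them is again a block.

\begin{lem}\label{lem:glue}
Suppose $L\subset B$ crosses $f$ transversally along its marking, and let
$L'\subset B'$ and $L''\subset B''$ be its two parts. Then
\[
w(L)=\sum_\epsilon w(L'_\epsilon)\,w(L''_\epsilon),
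\]
where $\epsilon$ runs over the states on $L\cap f$.
\end{lem}

\begin{proof}
Take $f=\Delta\times\{0\}$, with $B'$ above it. As the top sink of $B'$ use that
of $B$, and as the top sink of $B''$ use the center of $f$. At a crossing point,
the ribbon lies in the vertical plane through a leg of the marking of $f$. In
$L^\flat$, push the strand along this leg to the side of the prism, where it forms
a flat U-turn, and cut it. Give the lower new end the state $\epsilon$. The upper
one then has state $-\epsilon$, and the coefficient is $\kappa^{-\epsilon}$.

Do this at all crossing points, outermost first, sliding each pair of new ends
apart. The part above height $0$ becomes $(L'_\epsilon)^\flat$ and the part below
becomes $(L''_\epsilon)^\flat$. So if $k\in\mathbb Z^3$ is the degree of
$\epsilon$, then
$L^\flat=\sum_\epsilon\kappa^{-|k|}(L'_\epsilon)^\flat(L''_\epsilon)^\flat$.
Applying $\tau$ gives
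\[
\tau(L^\flat)=\sum_\epsilon\kappa^{-|k|}\,\kappa^{(|u|+|k|)/2}\,\kappa^{(|k|+|v|)/2}\;
w(L'_\epsilon)\,w(L''_\epsilon)\;x^ux^{-k}\,x^{k}x^{-v}.
\]
Compare this with \eqref{eq:weight}.
\end{proof}

\subsection{The state sum on the 3-manifold}
Let $\bE$ be the tensor product of the tori $\bX_p$ over all sinks of all blocks.
Write $\bE=\bE_0\otimes\bE_\partial$, separating the sinks at barycenters from
those on $\partial Y$. The marking edge of the wall over an edge $a$ of $T$
appears at two sinks $p,p'$, one on each side of the wall. The rule
$\hat a\mapsto x_p^a\,x_{p'}^a$ respects the commutation relations, since two
adjacent edges of $T$ lie in exactly one common face. It identifies $\bT$ with the
span of the basis monomials of $\bE_0$ whose exponents agree on the two sides of
every wall. Weyl-ordered monomials go to basis monomials.

A tangle $\ell$ is in \emph{good position} if it misses the edges of $\cT$ and the
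closed vertex cones, and crosses the walls transversally along their marking
edges. An assignment $s$ of states to the crossing points gives a stated tangle
$\ell_B^s$ in each block. Put
\begin{equation}\label{eq:sum}
Z(\ell)=\sum_s\ \bigotimes_B Z_B(\ell_B^s)\ \in\ \bE .
\end{equation}
In every term the exponents agree across each wall, and the factor in
$\bE_\partial$ is $x^{d(\ell)}$. Hence
\begin{equation}\label{eq:t}
Z(\ell)=t(\ell)\otimes x^{d(\ell)},\qquad
t(\ell)=\sum_s\Bigl(\prod_B w(\ell_B^s)\Bigr)\Bigl[\prod_a\hat a^{\,s(a)}\Bigr]\in\bT,
\end{equation}
where $a$ runs over the edges of all tetrahedra and $s(a)$ is the sum of the
states on the wall over $a$.

\begin{prop}\label{prop:main}
The class of $t(\ell)$ modulo $J$ defines an $R$-linear map $\Skc(Y)\to\G_\cT$.
For a boundary edge $e$ we have
$t(\ell\cdot S_e(\mu,\mu))=t(\ell)\,\hat e^{\mu}$.
\end{prop}

\begin{proof}
A generic isotopy misses the barycenters, and crosses the internal edges and the
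vertex cones finitely many times, one strand at a time. We first treat the
intervals between these crossings, and then the crossings.

\smallskip
\emph{Step 1: isotopies missing the edges and vertex cones.} Identify each open
wall with $(0,1)\times(-1,1)$, its marking edge being $(0,1)\times\{0\}$. A
generic tangle crosses the wall at points with distinct first coordinates, with
ribbons transverse to the lines of constant first coordinate. Sliding along these
lines puts it in good position. During a generic isotopy the pieces $\ell_B$ then
change only by isotopies, except at finitely many moments, when a flat U-turn, a
crossing or a half twist passes through a wall.

When a U-turn passes through, the far block gains a small arc. By (S3) this arc
contributes $\kappa^\mu$ to the states $(\mu,-\mu)$ and $0$ to the others. By (S4)
the resulting sum equals the original U-turn in the near block. A crossing is, by
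(S1), a combination of two parallel strands and a pair of U-turns. A half twist is
a scalar by (S5). So $Z(\ell)$ does not change.

\smallskip
\emph{Step 2: the local picture at a crossing.} Let $\ell,\ell'$ be the tangles
just before and after a strand crosses an internal edge or vertex cone $\Lambda$.
The rest of the tangle misses a thin tube about $\Lambda$, which the walls divide
into sectors. By Step~1 we may draw the moving strand out like a finger inside
the tube, bring its tip to any point of $\Lambda$, and turn the ribbon near the
tip as we please.

So we may assume that $\ell$ and $\ell'$ consist of a common part $N$ and a short
arc near $\Lambda$. In $\ell$ this arc stays in one sector. In $\ell'$ it leaves
that sector through one wall, goes round $\Lambda$, and returns through the other
wall. We regard $N$ as ending on the marking edges of these two walls, and write
$N^{\mu\nu}$ when these two ends have states $\mu,\nu$. Define $Z(N^{\mu\nu})$ by
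\eqref{eq:sum}, summing over the states at the other crossing points.

\smallskip
\emph{Step 3: crossing an internal edge $e$.} Bring the tip to the midpoint of
$e$, and lay it flat in the disc that contains the surrounding marking edges. Let
$\xi_1,\dots,\xi_k$ be the elements $\xi$ of the $k$ sectors, with $\xi_1$
belonging to the sector of $\ell$. They commute, and $\xi_1\cdots\xi_k=\hat e$.

Cutting the arc of $\ell$ against the two walls of its sector gives
$\sum\kappa^{\mu+\nu}N^{\mu\nu}S(-\mu,-\nu)$. The tangle $\ell'$ consists of $N$
and one arc $S$ in each of the other sectors. By Lemma~\ref{lem:block}(ii),
\[
Z(\ell)=\sum_\mu\kappa^{2\mu}Z(N^{\mu\mu})\,\xi_1^{-\mu},\qquad
Z(\ell')=\sum_\mu Z(N^{\mu\mu})\,(\xi_2\cdots\xi_k)^{\mu}.
\]
Therefore
\[
Z(\ell')-Z(\ell)=\sum_\mu Z(N^{\mu\mu})\,\xi_1^{-\mu}\,\bigl(\hat e^{\mu}-\kappa^{2\mu}\bigr).
\]
The exponents of $Z(N^{\mu\mu})\xi_1^{-\mu}$ agree across every wall, so this
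element lies in $\bT\otimes x^{d(\ell)}$. Thus
$t(\ell')-t(\ell)\in\bT\,(\hat e-\kappa^2)$.

\smallskip
\emph{Step 4: crossing a vertex cone of $T$.} Name the edges at the vertex $a,b,c$
in clockwise order, so that the sector of $\ell$ lies between the walls over $c$
and $a$. Let $x_1,x_2,x_3$ denote the monomials at the barycenter sinks of the
faces containing $\{a,b\}$, $\{b,c\}$, $\{c,a\}$. Bring the tip near the
barycenter, above everything else, and make it horizontal with vertical ribbon.
Let $\mu$ be the state of $N$ on $a$ and $\nu$ its state on $c$.

Push the arc of $\ell$ against these two marking edges, lift its middle part, and
cut twice. Making a U-turn flat costs a half twist, but the two U-turns are mirror
images, so these half twists cancel. We obtain
$\sum\kappa^{-\mu-\nu}C_{ca}(-\nu,-\mu)N^{\mu\nu}$. By Lemma~\ref{lem:block}(i),
\[
Z(\ell)=\sum_{\mu\ge\nu}P_{\mu\nu}\,Z(N^{\mu\nu}),\qquad
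P_{\mu\nu}=\kappa^{-(\mu+\nu)/2}\,x_3^{-\mu a-\nu c}.
\]
The tangle $\ell'$ consists of $N$ and the corner arcs $C_{ab}(\mu,\lambda)$ and
$C_{bc}(\lambda,\nu)$, so
\[
Z(\ell')=\sum_{\mu\ge\lambda\ge\nu}\kappa^{-(\mu+\nu)/2-\lambda}\,
x_1^{\mu a+\lambda b}\,x_2^{\lambda b+\nu c}\,Z(N^{\mu\nu}).
\]
Since $[\hat a^\mu\hat b^\lambda\hat c^\nu]
=x_1^{\mu a+\lambda b}x_2^{\lambda b+\nu c}x_3^{\mu a+\nu c}$, it follows that
\[
Z(\ell')-Z(\ell)=\sum_{\mu\ge\nu}(H_{\mu\nu}-1)\,P_{\mu\nu}\,Z(N^{\mu\nu}).
\]
Again $P_{\mu\nu}Z(N^{\mu\nu})\in\bT\otimes x^{d(\ell)}$. By Lemma~\ref{lem:H},
$t(\ell')-t(\ell)\in J_T\,\bT$. This completes the proof of isotopy invariance.

\smallskip
\emph{Step 5: the relations.} An isotopy moves any of (S1)--(S5) into a single
block, where $Z_B$ respects it. For a corner arc $C=C(\mu,\nu)$ on $\partial Y$,
Lemma~\ref{lem:block}(i) gives $Z(C\ell)=\chi(\mu,\nu)\,x^{d(C)}Z(\ell)$. Since
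$x^{d(C)}x^{d(\ell)}=A^{\langle d(C),d(\ell)\rangle/2}x^{d(C\ell)}$, this says
\[
t(C\cdot\ell)=\chi(\mu,\nu)\,t(\ell).
\]
The walls divide an arc $S=S_e(\mu,\nu)$ on $\partial Y$ into one arc of the same
kind for each sector around $e$. So Lemma~\ref{lem:block}(ii) gives
$Z(\ell S)=\delta_{\mu\nu}Z(\ell)\,(\hat e^\mu\otimes x^{d(S)})$, that is,
\[
t(\ell\cdot S)=\delta_{\mu\nu}\,t(\ell)\,\hat e^\mu .
\]
Hence $t$ respects \eqref{eq:corner} and satisfies the stated formula.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
For uniqueness we need a spanning set.

\begin{lem}\label{lem:span}
If $M$ is a tetrahedron or a block, then $\Sk(M)$ is spanned by the tangles
$C_1\cdots C_m\,\emptyset\,S_1\cdots S_n$, where the $C_i$ are stated corner arcs
at sinks and the $S_j$ are stated arcs at sources.
\end{lem}

\begin{proof}
The marking graph divides $\partial M$ into discs. Join a point of each disc to
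the center of the ball. Any tangle can be isotoped off these segments, and then
into a thin neighborhood of the graph. Using (S4) and (S5), cut one at a time the
strands that pass over the middle of a marking edge. What remains lies in
neighborhoods of the vertices. These are thickened triangles and bigons, whose
skein algebras are generated by arcs (Theorem~\ref{thm:triangle}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) Proposition~\ref{prop:main} with $Y=T$ gives a map with the required
properties. By Lemma~\ref{lem:span} and \eqref{eq:corner}, the module $\Skc(T)$ is
spanned by the elements $\emptyset\cdot S_1\cdot\ldots\cdot S_n$ in which each
$S_j$ has equal states. So the map is unique.

(ii) Isotope each $\ell_T$, keeping its ends fixed, into good position in $T$. By
(i), this does not change the right side of \eqref{eq:CK}. Now apply
Lemma~\ref{lem:glue} to every internal block in \eqref{eq:t}. The monomials in
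\eqref{eq:t} depend only on $s$, so we obtain
\[
t(\ell)=\sum_\epsilon\ \bigotimes_T t(\ell_T^\epsilon)\qquad\text{in }\bT .
\]
Thus the right side of \eqref{eq:CK} is the class of $t(\ell)$ in $\G_\cT$. By
Proposition~\ref{prop:main}, it is independent of all choices and defines a
homomorphism on $\Skc(Y)$.
\end{proof}

\section{Equivalence with the map of Garoufalidis \& Yu}

From now on $\partial Y=\emptyset$. We recall how $\Tr_\cT^{\rm GY}$ is defined,
in the conventions of \cite[\S4]{CK}. Remove from $T$ a neighborhood of its edges
and of the four segments joining the barycenter to the centers of the faces. The
result $M_T$ is a thickened four-holed sphere, marked by what remains of the legs.
It contains the corner arcs at its top and the arcs $S_a$ at its bottom.

Garoufalidis and Yu divide $\Sk(M_T)$ by the relations \eqref{eq:corner}. Their
quotient is spanned by the elements
$\emptyset\cdot S_{a_1}(\mu_1,\mu_1)\cdot\ldots\cdot S_{a_n}(\mu_n,\mu_n)$, and
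they identify it with $\G(T)$ by sending such an element to
$\hat a_1^{\mu_1}\cdots\hat a_n^{\mu_n}$ \cite[Lemma 4.22, Theorem 4.25]{GY}. Let
$g_T\colon\Sk(M_T)\to\G(T)$ be the resulting map. Every link can be isotoped into
$\bigcup_TM_T$, and for such a link they set
\[
\Tr_\cT^{\rm GY}(\ell)=\sum_\epsilon\ \bigotimes_Tg_T(\ell_T^\epsilon).
\]

\begin{proof}[Proof of Theorem~\ref{thm:GY}]
The composite of $\Sk(M_T)\to\Skc(T)$ with $\Tr_T$ respects \eqref{eq:corner}. By
Theorem~\ref{thm:main}(i) it agrees with $g_T$ on the spanning set above, so it
equals $g_T$. The formula for $\Tr_\cT^{\rm GY}$ is therefore \eqref{eq:CK}.
\end{proof}

\section{Equivalence with the map of Panitch \& Park}

We recall how $\Tr_\cT^{\rm PP}$ is defined, following \cite[\S5.4]{CK}. All
blocks are now face suspensions, $\bX_p\otimes\bX_q$ is the face suspension
module, and $\bE=\bE_0$. Panitch and Park evaluate a block by a linear map that
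kills bad arcs, sends $\emptyset$ to $1$, and obeys the rules of
Lemma~\ref{lem:block} for arcs with states $(+,+)$ and for their inverses. By
Remark~\ref{rem:plus} and Lemma~\ref{lem:span}, this map is $Z_B$. They then form
the state sum \eqref{eq:sum}. Hence $\Tr_\cT^{\rm PP}(\ell)$ is the class of
$t(\ell)$ in their target module.

That target is $\G_\cT^{\rm PP}=\bT/(\bT\cap K)$, the image of $\bT$ in $\bE/K$.
Here $K$ is the sum of a left ideal and a right ideal of $\bE$. The left ideal is
generated by the elements $\hat e^{\pm1}-\kappa^{\pm2}$. The right ideal has two
generators for each vertex of each tetrahedron. In the notation of Step~4 they are
\begin{align*}
\kappa^{-3}\,x_1^{a+b}x_2^{b+c}x_3^{c+a}-\kappa^{-2}&=\kappa^{-2}\,(H_{++}-1),\\
x_3^{c-a}-\kappa^{-1}x_1^{a+b}x_2^{b-c}-\kappa\,x_1^{a-b}x_2^{-b-c}&=(1-H_{+-})\,P_{+-}.
\end{align*}

\begin{proof}[Proof of Theorem~\ref{thm:PP}]
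Both $\Tr_\cT(\ell)$ and $\Tr_\cT^{\rm PP}(\ell)$ are represented by
$t(\ell)\in\bT$, so it suffices to show that $\bT\cap K=J$. Since $P_{+-}$ is a
unit, Lemma~\ref{lem:H} gives
\[
K=\sum_TJ_T\,\bE+\sum_e\bE\,(\hat e-\kappa^2).
\]
In particular $J\subset\bT\cap K$. Let $\pi\colon\bE\to\bT$ be the linear
projection that kills the basis monomials not in $\bT$. The exponents of the
monomials in $\bT$ form a subgroup of the exponent lattice, so $\pi$ is a map of
$\bT$-bimodules. Therefore $\pi(K)=J$, and $\bT\cap K\subset\pi(K)=J$.
\end{proof}

\end{document}
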